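\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tU}{\mathtt U}
\newcommand{\tR}{\mathtt R}
\newcommand{\tH}{\mathtt H}
\newcommand{\tV}{\mathtt V}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The zombie number of toroidal grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the probabilistic game of Zombies and Survivors, zombies are dropped at random on a graph and pursue a survivor along randomly chosen shortest paths. The zombie number is the least number of zombies that eat the survivor with probability at least $1/2$. For the $n\times n$ toroidal grid, this number was known to lie between roughly $\sqrt n/\log n$ and $O(n^2)$. We prove that it is $\Theta(n^{3/2})$. This answers a question of Bonato, Mitsche, P\'erez-Gim\'enez and Pra\l{}at, and two later questions of Pra\l{}at.
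\end{abstract}

\maketitle

\section{Introduction}

Many variants of Cops and Robbers limit what the pursuers may do; see the book~\cite{BN} for background. In Zombies and Survivors, every step of a pursuer has to bring it closer to the evader. The deterministic version of this game is due to Fitzpatrick, Howell, Messinger and Pike~\cite{FHMP}, and was studied further in~\cite{BBBLN,BDS,OO}. Our subject is the probabilistic version, introduced by Bonato, Mitsche, P\'erez-Gim\'enez and Pra\l{}at~\cite{BMPP}.

\bigskip

The game takes place on a connected graph $G$. First, $k$ \emph{zombies} are placed on independent, uniformly random vertices. Having seen them, the \emph{survivor} picks his own vertex. In each round, every zombie steps to a neighbour that is closer to the survivor, chosen uniformly and independently among all such neighbours. The survivor then steps to a neighbour or passes. He loses if he ever shares a vertex with a zombie, and wins otherwise. Write $s_k(G)$ for his winning probability under optimal play. This is non-increasing in $k$, as he can always imagine an extra zombie. With $c(G)$ denoting the cop number, the \emph{zombie number} of $G$ is
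$$
z(G)=\min\{k\ge c(G): s_k(G)\le 1/2\},
$$
and $Z(G)=z(G)/c(G)$ is called the \emph{cost of being undead}.

In~\cite{BMPP}, the zombie number was found, exactly or asymptotically, for cycles, hypercubes, Cartesian grids and incidence graphs of projective planes. The family left unresolved there is that of the \emph{toroidal grids} $T_n=C_n\square C_n$, which have cop number $3$ for $n\ge4$~\cite{NN}. It was shown in~\cite{BMPP} that $z(T_n)\ge\sqrt n/(\omega\log n)$ for any $\omega=\omega(n)\to\infty$, and a sub-quadratic upper bound was posed as an open problem. Pra\l{}at~\cite{P} then proved that $z(T_n)=O(n^2)$, suggested that his method might reach $O(n^{3/2})$, and sketched how to raise the lower bound to $\sqrt n/\omega$. He asked whether the exponent $2$ can be lowered, and whether the exponent $1/2$ can be raised. To our knowledge, neither bound has been improved since. We determine the order of $z(T_n)$.

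\begin{theorem}\label{thm:main}
There is a constant $\eps>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $k\ge 25n^{3/2}$ and $n$ is large enough, then $s_k(T_n)\le e^{-n/100}$.
\item[(ii)] If $k\le\eps n^{3/2}$, then $s_k(T_n)\to1$, as $n\to\infty$.
\end{enumerate}
Hence, $z(T_n)=\Theta(n^{3/2})$ and $Z(T_n)=\Theta(n^{3/2})$.
\end{theorem}

The paper has four more sections. Section~\ref{sec:torus} sets up the game on $T_n$. In Section~\ref{sec:upper} we prove part~(i). The union bound used there, and the idea of projecting onto one coordinate, come from~\cite{P}; the new ingredient is Lemma~\ref{lem:capacity}, which supplies the estimate that was missing in that paper. Section~\ref{sec:sweep} bounds the rate at which zombies reach a survivor who oscillates around a diagonal. In Section~\ref{sec:lower} we turn this bound into a strategy for the survivor and prove part~(ii). From~\cite{BMPP} we borrow the devices of sampling the zombies' choices in advance and of letting the survivor react only to nearby zombies.

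\bigskip

We need a few standard tools. \emph{Chernoff's bound} (see~\cite{JLR}) states that for $X\in\Bin(N,1/2)$ and $x\ge0$,
$$
\Prob[X\ge N/2+x]=\Prob[X\le N/2-x]\le\exp(-2x^2/N).
$$
Together with the reflection principle, it shows that a simple random walk started at $0$ leaves $[-x,x]$ within $N$ steps with probability at most $4\exp(-x^2/(2N))$. \emph{Harris' inequality}~\cite{H} states that two decreasing functions of finitely many independent coin tosses have non-negative covariance. A Poisson variable with mean $\mu$ is at least $j$ with probability at most $\mu^j/j!$, and the restrictions of a Poisson process to disjoint sets are independent.

\bigskip

Throughout, $n$ is large and all implied constants are absolute. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. We write $x^+=\max\{x,0\}$, and $\one[\cdot]$ for an indicator. Intervals of time consist of non-negative integers.

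\section{Toroidal Grids}\label{sec:torus}

We identify the vertices of $T_n$ with $\Z_n\times\Z_n$. \emph{Time $t$} is the end of round $t$, and time $0$ is the moment at which everybody has been placed. The survivor's move in round $t$ is a vector $m_t\in\{(0,0),(\pm1,0),(0,\pm1)\}$. A \emph{trajectory} consists of a starting vertex and a sequence of moves.

The \emph{position} $(X_t,Y_t)$ of a zombie at time $t$ is always taken relative to the survivor, with both coordinates in $(-n/2,n/2]$. Its distance from him is $D_t=|X_t|+|Y_t|$. In round $t$ the zombie steps towards the origin, and then $m_t$ is subtracted from its position. Thus
\begin{equation}\label{eq:dist}
D_{t-1}-2\le D_t\le D_{t-1}.
\end{equation}
The survivor loses precisely when $D_t\le1$ for some zombie and some $t$. At the first such time for a given zombie, we say that it \emph{catches} him. For the purposes of the analysis, we then delete that zombie and let the game go on.

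A \emph{zombie strategy} consists of a starting vertex, a sequence of \emph{coins} $\sigma_1,\sigma_2,\ldots\in\{\tH,\tV\}$, and a sequence of numbers in $[0,1]$. The numbers serve only to make the zombie's choice when one of its coordinates equals $n/2$. In any other round $t$, the zombie steps vertically if $X_{t-1}=0$ and horizontally if $Y_{t-1}=0$. If neither coordinate is zero, it steps horizontally when $\sigma_t=\tH$ and vertically when $\sigma_t=\tV$. Sampling all of these data uniformly and independently reproduces the game. A zombie strategy can be played against any fixed trajectory, whether or not the survivor follows it.

A zombie is \emph{on an axis} if one of its coordinates is zero; its distance is then at most $n/2$. By~\eqref{eq:dist}, a zombie with $D_s<n/2$ moves from time $s$ onwards exactly as it would on $\Z^2$. For even $n$, we call $(n/2,0)$ and $(0,n/2)$ the \emph{poles}. A zombie at distance $n/2$ also moves as on $\Z^2$, except that at a pole it first gives the coordinate $n/2$ a uniformly random sign.

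\section{Upper Bound}\label{sec:upper}

Let $M=\lfloor n/4\rfloor-1$. We show that $25n^{3/2}$ zombies defeat all trajectories with $M$ moves simultaneously. The first step is to bound the chance that one zombie defeats one trajectory. The order of the next bound is best possible, as Pra\l{}at~\cite{P} showed by considering a diagonal trajectory.

\begin{lemma}\label{lem:capacity}
Uniformly over all trajectories with $M$ moves, a random zombie catches the survivor by time $M$ with probability at least
$$
(1+o(1))\,\frac{M^{3/2}}{3\sqrt{2\pi}\,n^2}.
$$
\end{lemma}

\begin{proof}
Write $m_t=(\alpha_t,\beta_t)$. Expose the zombie strategy except for its starting vertex, and let $N$ be the number of starting vertices that lead to a catch by time $M$. The probability in question is $\E[N]/n^2$. Define maps $f_t\colon\Z\to\Z$ by
$$
f_t(y)=y-\one[\sigma_t=\tV]\sgn(y)-\beta_t,
$$
and let $N_2$ be the number of pairs $(y,t)$ with $y\in\Z$, $1\le t\le M$ and $f_t\circ\dots\circ f_1(y)=0$.

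We first show that $N\ge N_2$. Given such a pair, put $y_0=y$ and $y_u=f_u(y_{u-1})$, so that $y_t=0$. We construct $x_t,x_{t-1},\ldots,x_0$ in this order. Let $x_t=1$ if the survivor passes in round $t$, and $x_t=0$ otherwise. Given $x_u$, let $(x',y')=(x_u,y_u)+m_u$. If $\sigma_u=\tV$ and $y_{u-1}\ne0$, put $x_{u-1}=x'$. Otherwise we have $y'=y_{u-1}$, and we put $x_{u-1}=x'+1$ if $x'\ge0$, and $x_{u-1}=x'-1$ if $x'<0$. In both cases, a zombie on $\Z^2$ at $(x_{u-1},y_{u-1})$ with coin $\sigma_u$ steps to $(x',y')$, and so ends round $u$ at $(x_u,y_u)$.

The quantity $|x_u|+|y_u|$ is non-increasing in $u$ and drops by at most $2$ in each round. It is at most $1$ for $u=t$. It equals $2$ for $u=t-1$, because $|x'|+|y'|=1$ in round $t$. In particular, it never exceeds $2M+1<n/2$, so the construction is valid on $T_n$. The zombie starting from $(x_0,y_0)$ therefore catches the survivor at time exactly $t$. Its starting position determines both $y$ and $t$, and $N\ge N_2$ follows.

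Next we estimate $N_2$. If $\sigma_s=\tH$, then $f_s$ is a bijection. If $\sigma_s=\tV$, then $-\beta_s$ has three preimages and every other integer has one. Hence, for each finite $I\subseteq\Z$,
$$
|f_s^{-1}(I)|=|I|+2\cdot\one[\sigma_s=\tV\text{ and }-\beta_s\in I].
$$
Let $y^s_s=-\beta_s$ and $y^s_u=f_u(y^s_{u-1})$ for $u>s$, and let $K_s$ be the number of $t\in[s,M]$ with $y^s_t=0$. Applying the last identity for $s=t,t-1,\ldots,1$, starting from $I=\{0\}$, and summing over $t$, we get $N_2\ge2\sum_{s=1}^M\one[\sigma_s=\tV]K_s$. Since $K_s$ is independent of $\sigma_s$, we have $\E[N_2]\ge\sum_s\E[K_s]$. Moreover,
$$
|y^s_u|\le|y^s_{u-1}|-\one[\sigma_u=\tV]+\one[y^s_{u-1}=0]+|\beta_u|.
$$
Summing over $s<u\le M$ and using $|y^s_s|\le1$ gives
$$
\E[K_s]\ge g_{M-s}\Big(\sum_{s<u\le M}|\beta_u|\Big),\qquad\text{where}\quad g_j(x)=\E\big[(\Bin(j,1/2)-1-x)^+\big].
$$

The same argument with the coordinates exchanged gives a second lower bound on $\E[N]$, with $\alpha_u$ in place of $\beta_u$. We average the two bounds. The function $g_j$ is convex and non-increasing, and $|\alpha_u|+|\beta_u|\le1$, so
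$$
\E[N]\ge\sum_{j=0}^{M-1}g_j(j/2).
$$
By the central limit theorem, $g_j(j/2)=(1+o(1))\sqrt{j/(8\pi)}$ as $j\to\infty$. The lemma follows by summation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Sample the strategies of $k\ge25n^{3/2}$ zombies. By Lemma~\ref{lem:capacity} and independence, a fixed trajectory with $M$ moves avoids being caught with probability at most
$$
\exp\left(-(1+o(1))\frac{25}{6\sqrt{2\pi}}\,M\right)\le e^{-1.66M}.
$$
There are $n^25^M\le n^2e^{1.61M}$ such trajectories. With probability at least $1-n^2e^{-0.05M}\ge1-e^{-n/100}$, all of them are caught, including the one that the survivor follows.
\end{proof}

Note that this proof applies even to a survivor who knows all of the zombies' future choices.

\section{Sweeping Trajectories}\label{sec:sweep}

We begin with an informal picture of the lower bound. Suppose that the survivor runs up and to the right along a diagonal. The zombies in front of him collect in two bands, of width about $\sqrt n$, along the two axes. Their density near him is then of order $k/n^{3/2}$. He can avoid a zombie that comes from the right by stepping up, but only if no zombie comes from above at the same time. By swinging from one side of the diagonal to the other, he pushes the two bands apart, so that he never touches both at once. This section shows that the swinging does not change the order of the rate at which he meets zombies.

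For the rest of the paper, let
$$
L=\lfloor n^{1/100}\rfloor,\qquad \tau=200L,\qquad r=3\tau.
$$
The survivor uses only the moves $\tR=(1,0)$ and $\tU=(0,1)$. Let $w_t$ be the number of moves $\tR$ minus the number of moves $\tU$ in the first $t$ rounds, and let $R(s,t)$ be the number of moves $\tR$ in rounds $s+1,\ldots,t$. An infinite trajectory is \emph{sweeping} if $|w_t|\le L$ for all $t$, and every interval $[t,t+\tau]$ contains a time at which $w=L$ and a time at which $w=-L$. Such a trajectory never makes the same move more than $2L$ times in a row.

For a given zombie, let $b_t$ be the number of coins $\tV$ minus the number of coins $\tH$ among its first $t$ coins. The zombie is \emph{ahead} at time $t$ if $X_t>0$ or $Y_t>0$, and it is \emph{in the quadrant} if both inequalities hold. It is a \emph{horizontal threat} if $D_t\in\{2,3\}$ and $X_t>0$, and a \emph{vertical threat} if $D_t\in\{2,3\}$ and $Y_t>0$. The following facts are checked one round at a time.

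\begin{observation}\label{obs}
Suppose that the trajectory is sweeping, that $s\le t$, and that a zombie has $D_s<n/2$.
\begin{enumerate}
\item[(i)] From time $s$ onwards, a non-positive coordinate stays non-positive and a positive coordinate never increases. A positive $X$ decreases with every move $\tR$, and a positive $Y$ with every move $\tU$. Consequently, the zombie is not ahead at any time $t\ge s+2D_s+2L$.
\item[(ii)] If the zombie is in the quadrant at time $t$, then it is in the quadrant throughout $[s,t]$. Moreover, $D_t=D_s-2(t-s)$ and
$$X_t-Y_t+w_t-b_t=X_s-Y_s+w_s-b_s.$$
\item[(iii)] If $Y_s\le0$ and $X_t>0$, then $D_t=D_s-2R(s,t)$, and for $s<u\le t$,
$$-Y_u=\big(-Y_{u-1}-\one[\sigma_u=\tV]\big)^++\one[m_u=\tU].$$
In particular, $-Y_t\ge\frac12(w_s-w_t+b_s-b_t)$.
\end{enumerate}
\end{observation}

From now on, the number of zombies is a Poisson variable with mean $\lambda n^2$, so that their strategies form a Poisson process. Our goal in this section is the following bound.

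\begin{lemma}\label{lem:threats}
Against any fixed sweeping trajectory, and for any $t$, the expected number of zombies that are threats at some time in $[t,t+\tau]$ is $O(\lambda L\sqrt n)$.
\end{lemma}

We prepare for the proof with four lemmas. The first is a ballot-type estimate of a standard kind, whose proof we include for completeness.

\begin{lemma}\label{lem:ballot}
Let $(S_v)$ be a simple random walk with $S_0=0$, and let $0=v_0<v_1<\dots<v_N$ be integers with $N\ge1$ and $v_i-v_{i-1}\le g$. For every $z\ge0$,
$$
\Prob[S_{v_i}\le z\text{ for all }i]=O\big((z+\sqrt g)/\sqrt{v_N}\big).
$$
\end{lemma}

\begin{proof}
We may assume that $z$ is an integer. Let $\mathcal E$ be the event in question, and on its complement let $\kappa$ be the first $i$ with $S_{v_i}>z$. Condition on the walk up to time $v_{i-1}$, assuming that $S_{v_{i-1}}\le z$. Let $q$ be the conditional probability that it visits $z+1$ during $(v_{i-1},v_i]$. By the strong Markov property and symmetry, $S_{v_i}>z$ has conditional probability at least $q/2$, while $(S_{v_i}-z)^+$ has conditional mean at most $q(1+\sqrt g)$. Summing over $i$, we get $\E[(S_{v_\kappa}-z)\one[\mathcal E^c]]\le2+2\sqrt g$. Optional stopping now yields
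$$
\E\big[(z-S_{v_N})^+\one[\mathcal E]\big]\le z+2+2\sqrt g.
$$
Both factors inside the expectation are decreasing functions of the steps. By Harris' inequality, the left side is at least $\Prob[\mathcal E]\,\E[(z-S_{v_N})^+]=\Prob[\mathcal E]\,\Omega(\sqrt{v_N})$.
\end{proof}

The second lemma says that a zombie which was on the horizontal axis long ago is unlikely to be near that axis now.

\begin{lemma}\label{lem:lag}
Fix a sweeping trajectory and a time $s$. Let $\ell_s=0$ and, for $u>s$,
$$
\ell_u=\big(\ell_{u-1}-\one[\sigma_u=\tV]\big)^++\one[m_u=\tU],
$$
where the $\sigma_u$ are independent fair coins. If $5\tau\le t-s\le n$, then
$$
\sum_{u=t}^{t+\tau}\Prob[\ell_u\le2]=O\big(L/\sqrt{t-s}\big).
$$
\end{lemma}

\begin{proof}
Call round $u$ \emph{forced} if $\ell_{u-1}=0$ and $\sigma_u=\tV$. Let $F(v,u)$ be the number of forced rounds among $v+1,\ldots,u$. For $s\le v\le u$,
\begin{equation}\label{eq:reflect}
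\ell_u=\ell_v+F(v,u)-\tfrac12(w_u-w_v+b_u-b_v).
\end{equation}
We first bound the number of forced rounds, and then compare it with the number of visits to $\{0,1,2\}$.

Choose $p\in[t-2\tau,t-\tau]$ with $w_p=L$, and let
$$
F=F(p,t+\tau),\qquad W=1+\tfrac12\max_{p\le u\le t+\tau}(b_u-b_p).
$$
Then $W$ is independent of $\ell_p$, and $\E[W^2]=O(L)$ by the reflection principle. If $u$ is the last forced round counted by $F$, then $\ell_u\le1$ and $w_u\le w_p$, so~\eqref{eq:reflect} gives $F\le W-\ell_p$. Hence, we always have $F\le W\,\one[\ell_p\le W]$.

Also by~\eqref{eq:reflect}, $\ell_p\ge\frac12(b_v-b_p)$ for every $v\in[s,p]$ with $w_v=L$. Consecutive such times $v$ differ by at most $\tau+1$, and the earliest satisfies $p-v\ge t-s-3\tau\ge\frac25(t-s)$. Applying Lemma~\ref{lem:ballot} to the walk $(b_{p-i}-b_p)_i$, we find that $\Prob[\ell_p\le z]=O((z+\sqrt L)/\sqrt{t-s})$ for all $z\ge0$. Therefore,
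\begin{equation}\label{eq:forced}
\E[F]=O\big(\E[W^2+W\sqrt L]/\sqrt{t-s}\big)=O\big(L/\sqrt{t-s}\big).
\end{equation}

We next claim that there is an absolute constant $C$ such that, for all integers $d\ge3$ and $u\ge s+d^3$,
\begin{equation}\label{eq:boot}
\Prob[\ell_u<d]\le C\,\E[F(u-d^3,u)]+e^{-2d}\,\Prob[\ell_{u-d^3}<d+d^3].
\end{equation}
Condition on $\ell_{u-d^3}=y$. Suppose that the $d^3$ rounds ending with round $u$ contain $a$ moves $\tU$ and $B\in\Bin(d^3,1/2)$ coins $\tV$. Then $\ell_u=y+a-B+F(u-d^3,u)$. Put $q=y+a-d+1$. The event $\ell_u<d$ requires $B\ge q$, which is impossible unless $y<d+d^3$. On the other hand, $B\ge q+d$ implies $F(u-d^3,u)\ge1$. For $0\le i\le d^3/2+d^2$,
$$
\frac{\Prob[B=i]}{\Prob[B=i+d]}=\prod_{j=1}^d\frac{i+j}{d^3-i-j+1}\le\left(\frac{d^3/2+d^2+d}{d^3/2-d^2-d}\right)^{d}\le C.
$$
Chernoff's bound gives $\Prob[B>d^3/2+d^2]\le e^{-2d}$. Thus $\Prob[B\ge q]\le C\,\Prob[B\ge q+d]+e^{-2d}$, and~\eqref{eq:boot} follows.

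Finally, let $d_0=3$ and $d_{i+1}=d_i+d_i^3$, and let $J$ be the largest index with $d_J\le L$. For $0\le i\le J$, put
$$
\Sigma_i=\sum_{u=t}^{t+\tau}\Prob[\ell_{u-d_i+3}<d_i].
$$
We wish to bound $\Sigma_0$. For $i<J$, apply~\eqref{eq:boot} with $d=d_i$ to each term of $\Sigma_i$. All rounds involved lie in $(p,t+\tau]$, and each is involved at most $d_i^3$ times. Hence $\Sigma_i\le Cd_i^3\,\E[F]+e^{-2d_i}\Sigma_{i+1}$, and so
$$
\Sigma_0\le C\,\E[F]\Big(d_0^3+\sum_{i\ge1}d_i^3e^{-2d_{i-1}}\Big)+(\tau+1)e^{-2d_{J-1}}.
$$
The series converges because $d_i\le2d_{i-1}^3$. The last term is $o(1/n)$ because $L<d_{J+1}\le16d_{J-1}^9$. Now~\eqref{eq:forced} completes the proof.
\end{proof}

The third lemma shows that zombies can become concentrated only by visiting an axis.

\begin{lemma}\label{lem:free}
Fix a sweeping trajectory, a time $t$ and a position. The expected number of zombies that are in this position at time $t$, and were not on an axis at any earlier time, is at most $\lambda$. Moreover, a zombie in the quadrant has never been on an axis.
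\end{lemma}

\begin{proof}
A zombie off the axes has at least two possible steps, so it takes each with probability at most $1/2$. Any position can be reached by a zombie's step from at most two positions off the axes, and the survivor's move is a translation. The first assertion follows by induction on $t$.

After visiting an axis, a zombie stays within distance $n/2$. Moving as on $\Z^2$ preserves a non-positive coordinate, and at a pole one coordinate is zero. So the zombie has a non-positive coordinate at all later times.
\end{proof}

The fourth lemma is needed only for even $n$.

\begin{lemma}\label{lem:poles}
Against a fixed sweeping trajectory, the expected number of zombies at the poles at any given time is $O(\lambda L^2)$.
\end{lemma}

\begin{proof}
Let $h=n/2$. A zombie that is at a pole at time $t$ first visited an axis at some time $s\le t$, and by~\eqref{eq:dist} it did so at a pole. In view of Lemma~\ref{lem:free}, it suffices to show that a zombie at a given pole at time $s$ is at a pole at time $t=s+N$ with probability $O(L^2/N^{3/2})$, for $N\ge3$. Indeed, we may then sum over $s$.

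Suppose that the zombie steps from a pole to $(h-1,0)$. Its first coordinate then stays strictly between $0$ and $h$ until the next move $\tR$. This move comes within $2L+1$ rounds and brings the distance below $h$. So the zombie never visits a pole again, and the same holds after a step to $(0,h-1)$.

Consequently, in the event under consideration, the zombie's position at each time $u\in[s,t]$ is $(j_u-h,-j_u)$ modulo $n$, where $0\le j_u\le h$ and $j_s,j_t\in\{0,h\}$. Each prescribed sequence of $N$ horizontal and vertical steps of this kind has probability at most $2^{-N}$. If $S_i$ is the number of vertical minus horizontal steps among the first $i$, then
$$
j_{s+i}-j_s=-\tfrac12(S_i+w_{s+i}-w_s).
$$
We may thus treat $(S_i)$ as a simple random walk. Fix one of the two values of $j_t$. Then $S_i\le2L$ for all $i$ if $j_s=0$, and $S_i\ge-2L$ for all $i$ if $j_s=h$. The reversed walk $(S_N-S_{N-i})_i$ obeys a similar one-sided constraint, and the value of $S_N$ is prescribed. By Lemma~\ref{lem:ballot}, the first $\lfloor N/3\rfloor$ steps and the last $\lfloor N/3\rfloor$ steps each satisfy their constraint with probability $O(L/\sqrt N)$, independently. Given these steps, the remaining ones have the required sum with probability $O(1/\sqrt N)$.
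\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threats}]
By symmetry, it is enough to count horizontal threats. Fix $u\in[t,t+\tau]$, and classify the horizontal threats at time $u$ by their first visit to an axis. Those with no such visit up to time $u$ contribute $O(\lambda)$ to the expectation, by Lemma~\ref{lem:free}.

Suppose that the first visit occurs at a pole, and let $s\le u$ be the last time at which the zombie is at a pole. Since $X_u>0$, it stepped to $(n/2-1,0)$ in round $s+1$. As in Observation~\ref{obs}(iii), $D_u=n/2-2R(s,u)$. This determines $R(s,u)$, which leaves at most $2L+1$ values of $s$. By Lemma~\ref{lem:poles}, these zombies contribute $O(\lambda L^3)$.

In the remaining case, Observation~\ref{obs}(i) shows that the first visit occurs at some time $s\le u$ at a position $(x,0)$ with $0<x<n/2$. By Observation~\ref{obs}(iii), $x-2R(s,u)\in\{2,3\}$. This leaves two values of $x$ for each $s$, and it forces $u-s\le n$. Furthermore, $\ell^s_u\le2$, where $\ell^s$ is the process of Lemma~\ref{lem:lag} started at time $s$ and driven by the zombie's later coins. By Lemma~\ref{lem:free}, these zombies contribute at most $2\lambda\sum_s\Prob[\ell^s_u\le2]$, where $s$ ranges over $[u-n,u]$.

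Now sum over $u$. We use Lemma~\ref{lem:lag} for $s\le t-5\tau$, and bound the probability by $1$ for the $O(L)$ larger values of $s$. The total is
$$
O\Big(\lambda L^4+\lambda L^2+\lambda\sum_{j=1}^n L/\sqrt j\Big)=O(\lambda L\sqrt n).\qedhere
$$
\end{proof}

\section{Lower Bound}\label{sec:lower}

Let $\lambda=2\eps/\sqrt n$, where $\eps>0$ is a small constant. A strategy for the survivor is \emph{local} if it has three properties. Its starting vertex is fixed in advance. Each move $m_{t+1}$ depends only on what the zombies did at those times up to $t$ at which they were within distance $r$. Finally, the resulting trajectory is sweeping, whatever the zombies do. We first describe the typical behaviour of the zombies against an arbitrary local strategy, and then give one that wins.

\begin{lemma}\label{lem:typical}
There is a constant $\eps>0$ such that, against any local strategy, a.a.s.\ the following hold:
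\begin{enumerate}
\item[(a)] no zombie is within distance $20r$ at time $0$;
\item[(b)] if a zombie has $D_s\le r$ and is ahead at a time $t\ge s$, then $|b_t-b_s|\le L^{0.6}$;
\item[(c)] for every $t$, at most four zombies are in the quadrant and within distance $r$ at some time in $[t,t+r]$; and
\item[(d)] for every $t$, there are fewer than $L/2$ times in $[t,t+\tau]$ at which there is a threat.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds because $\lambda r^2=o(1)$. Note also that a.a.s.\ there are at most $n^2$ zombies.

For part~(b), let $\theta$ be the first time at which a given zombie is within distance $r$. This is a stopping time, so the zombie's later coins are independent and fair. With probability $1-\exp(-\Omega(L^{0.2}))$, we have $|b_{\theta+i}-b_\theta|\le L^{0.6}/2$ for all $0\le i\le3r$. By Observation~\ref{obs}(i), the zombie is not ahead after time $\theta+3r$. A union bound over the zombies gives~(b).

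\bigskip

For the other two parts, we need to know the law of the distant zombies. Let $\gamma$ be a sequence of $t'$ moves. Let $\mathcal A_\gamma$ be the set of zombie strategies that come within distance $r$ by time $t'$ when played against $\gamma$. By locality and induction on time, whether the survivor's first $t'$ moves are $\gamma$ depends only on the zombies with strategies in $\mathcal A_\gamma$. Conditional on his first $t'$ moves being $\gamma$, the zombies with $D_{t'}>r$ therefore form the original Poisson process, restricted to the complement of $\mathcal A_\gamma$.

Let $\mu_{t'}$ be the conditional expectation, given the first $t'$ moves, of the number of zombies that are ahead at time $t'$ and have $r<D_{t'}\le7r$. By Observation~\ref{obs}(i), each zombie is counted at no more than $15r$ times, so
\begin{equation}\label{eq:mu}
\sum_{t'\ge0}\E[\mu_{t'}]\le15r\lambda n^2.
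\end{equation}
This will allow us to take union bounds over the whole infinite game.

For $t<r$, part~(c) follows from~(a) and~\eqref{eq:dist}. For $t\ge r$, let $t'=t-r$. By Observation~\ref{obs}(ii), each zombie counted in~(c) is in the quadrant at time $t'$, with $r<D_{t'}\le5r$. Given the first $t'$ moves, the number of zombies with the latter property is Poisson. By Lemma~\ref{lem:free}, its mean is at most $\min\{\mu_{t'},25r^2\lambda\}$. So it is at least five with conditional probability at most $\mu_{t'}(25r^2\lambda)^4$. By~\eqref{eq:mu}, the sum over all $t$ of the unconditional probabilities is $O(r^9\lambda^5n^2)=O(L^9/\sqrt n)=o(1)$.

\bigskip

Towards part~(d), let $j=\lceil L/20\rceil$. We first show that a.a.s., for every $t$, fewer than $j$ distinct zombies are threats during $[t,t+\tau]$. For $t<3r$ there are none, by~(a). For $t\ge3r$, let $t'=t-3r$. Against any sweeping trajectory, a threat during $[t,t+\tau]$ is ahead at time $t'$ and has $r<D_{t'}\le7r$, by~\eqref{eq:dist} and Observation~\ref{obs}(i).

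Condition on the first $t'$ moves. There are at most $2^{10\tau}$ ways to continue them up to time $t+\tau$ as part of a sweeping trajectory. Against each fixed continuation, the number of zombies that would be threats during $[t,t+\tau]$ is Poisson. By Lemma~\ref{lem:threats}, its mean is at most $\min\{\mu_{t'},C\eps L\}$, for an absolute constant $C$. The conditional probability that some continuation meets at least $j$ threats is thus at most
$$
2^{10\tau}\mu_{t'}\frac{(C\eps L)^{j-1}}{j!}\le2^{2000L}(60C\eps)^{j-1}\mu_{t'}\le e^{-L}\mu_{t'},
$$
provided that $\eps$ is small enough. By~\eqref{eq:mu}, the sum over $t$ of the unconditional probabilities is $o(1)$.

It remains to show that threats do not linger. List, in increasing order, the times at which there is a threat. At each of them, select one threat and one of its positive coordinates by a fixed rule that does not look at future coins. Call the time a \emph{success} if the selected zombie's next coin is $\tH$ when the coordinate is $X$, or $\tV$ when it is $Y$. Along the list, successes occur independently with probability $1/2$.

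A success is followed by a decrease in the selected zombie's value of $X^++Y^+$. This value is at most $3$ and never increases, so each zombie accounts for at most three successes. Each zombie is a threat at most $2L+6$ times, so a.a.s.\ the list has at most $n^3$ entries. By Chernoff's bound, a.a.s.\ any $\lceil L/2\rceil$ consecutive entries include at least $L/6$ successes, and so involve at least $L/18\ge j$ distinct zombies. They cannot then all lie in one interval $[t,t+\tau]$, which proves~(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $\eps$ from Lemma~\ref{lem:typical}, and let $A=\lceil L^{0.9}\rceil$ and $\delta=\lceil L^{0.7}\rceil$. A zombie is \emph{fresh} at time $t$ if it was in the quadrant and within distance $r$ at some time in $[t-\tau,t]$. A time is \emph{quiet} if no zombie that is fresh at that time is ahead and within distance $20L$. The survivor starts at a fixed vertex and alternates between two phases, beginning with the first.

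\medskip

\emph{Sweep.} The survivor takes $w$ to $L$, then to $-L$, and then to $0$. In each round he makes the move that brings $w$ closer to the current target, with two exceptions. He replaces $\tR$ by $\tU$ if there is a horizontal threat, and he replaces $\tU$ by $\tR$ if there is a vertical threat.

\emph{Zigzag.} Let $t_1$ be the time at which the sweep ends, so that $w_{t_1}=0$. The survivor chooses $\xi\in\{0,30A,60A,90A,120A\}$ such that every zombie in the quadrant and within distance $r$ at time $t_1$ satisfies
\begin{equation}\label{eq:offset}
|X_{t_1}-Y_{t_1}-\xi|>14A.
\end{equation}
He then runs a sequence of straight \emph{legs}, the $i$th of which ends when $w=\xi+(-1)^{i-1}(A-i\delta)$. At the first quiet time $t\ge t_1$ he stops, and starts a new sweep.

\medskip

The survivor \emph{gives up} if a sweep is not over after $6L$ rounds, if a zigzag is not over after $168L$ rounds, if there is no suitable $\xi$, or if the prescribed move would make $|w|>L$. From then on he ignores the zombies and lets $w$ run back and forth between $L$ and $-L$.

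Within $168L$ rounds a zigzag starts $O(L/A)$ legs, and $L\delta/A=o(A)$. So every leg after the first has length between $A$ and $2A$, and $|w|\le121A=o(L)$ throughout the zigzag. Whatever happens, $w$ never goes for more than $6L+168L+6L+4L\le\tau$ rounds without visiting either given one of $L$ and $-L$. The strategy is therefore local.

Assume that (a)--(d) of Lemma~\ref{lem:typical} hold. We will show that the survivor never gives up, and that
\begin{equation}\label{eq:safe}
\text{he moves $\tR$ only if there is no horizontal threat, and $\tU$ only if there is no vertical threat.}
\end{equation}
This means that he is never caught. Indeed, all distances are initially at least $2$. A zombie at distance at least $4$ is at distance at least $2$ one round later. A zombie at distance $2$ or $3$ keeps its distance if $X\le0$ and the survivor moves $\tR$, or if $Y\le0$ and he moves $\tU$.

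\begin{claim}\label{cl:sep}
Let $s\in[t-\tau-8L,t]$. Suppose that a zombie is a horizontal threat at time $t$ and $w_s\ge w_t+\delta$, or that it is a vertical threat at time $t$ and $w_s\le w_t-\delta$. Then at time $s$ it was in the quadrant and within distance $r$.
\end{claim}

By symmetry, we consider a horizontal threat. We have $D_s\le3+2(\tau+8L)\le r$ by~\eqref{eq:dist}, and $X_s>0$ by Observation~\ref{obs}(i). If $Y_s\le0$, then Observation~\ref{obs}(iii) and~(b) give $-Y_t\ge(\delta-L^{0.6})/2>3$, which is impossible for a threat. This proves the claim.

\begin{claim}\label{cl:walls}
Let $t_0$ be quiet and $t\in[t_0,t_0+8L]$. If there is a horizontal threat at time $t$, then $w_t>L-\delta$. If there is a vertical threat at time $t$, then $w_t<-L+\delta$.
\end{claim}

If $t_0<\tau$, then by~(a) there is no threat at time $t$. Otherwise, choose $s\in[t_0-\tau,t_0]$ with $w_s=L$. Suppose that there is a horizontal threat at time $t$ and $w_t\le L-\delta$. By Claim~\ref{cl:sep}, that zombie is fresh at time $t_0$. It is also ahead and within distance $3+16L\le20L$ at time $t_0$, so $t_0$ is not quiet. This contradiction and its mirror image prove the claim.

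\bigskip

Consider a sweep that starts at time $t_0$. This time is quiet; for $t_0=0$ we use~(a). By Claim~\ref{cl:walls}, the two kinds of threat never occur together during the sweep, so~\eqref{eq:safe} holds. The same claim shows that each replaced move takes $w$ towards $0$, so $|w|$ stays at most $L$. Without replaced moves, the sweep would last at most $4L+121A\le5L$ rounds. Each replaced move adds two rounds, and by~(d) there are fewer than $L/2$ of them in the first $6L$ rounds. Hence, the sweep ends at a time $t_1\le t_0+6L$.

Now consider the zigzag that follows. By~(c), condition~\eqref{eq:offset} concerns at most four zombies. Each rules out at most one of the five values of $\xi$, so a suitable value exists. Again by~(c), at most four zombies are fresh at some time in $[t_1,t_1+168L]$. By Observation~\ref{obs}(i), each of them is ahead and within distance $20L$ at no more than $42L$ times. So this interval contains a quiet time, and the zigzag ends on schedule.

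We show that there is no threat at any time $t$ of the zigzag. For $t\le t_0+8L$, this follows from Claim~\ref{cl:walls}, since $|w_t|\le121A$. For larger $t$ we have $t\ge t_1+2L$, so the last completed leg has index $i\ge3$, and $|w_t-\xi|\le A-i\delta$. Legs $i-2$ and $i-1$ end at times in $[t-6A,t]$. At one of these times $w\ge w_t+\delta$, and at the other $w\le w_t-\delta$. By Claim~\ref{cl:sep}, any threat at time $t$ was in the quadrant at one of these two times, say $s$.

For this zombie, $D_s\le3+12A$ and $D_{t_1}\le3+336L\le r$. By Observation~\ref{obs}(ii) it was in the quadrant at time $t_1$, and using~(b) we get
$$
|X_{t_1}-Y_{t_1}-\xi|\le|X_s-Y_s|+|w_s-\xi|+|b_s-b_{t_1}|\le3+13A+L^{0.6}\le14A.
$$
This contradicts~\eqref{eq:offset}. Hence,~\eqref{eq:safe} holds during the zigzag too. By induction on the phases, the survivor never gives up and is never caught.

\bigskip

We have shown that the survivor wins a.a.s.\ against a Poisson number $N$ of zombies with mean $2\eps n^{3/2}$. Since $s_j(T_n)$ is non-increasing in $j$, for $k\le\eps n^{3/2}$ we obtain
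$$
1-o(1)\le\sum_{j\ge0}\Prob[N=j]\,s_j(T_n)\le\Prob[N<k]+s_k(T_n)=o(1)+s_k(T_n).
$$
This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

We have not tried to optimize the constants, and the value of $\eps$ that comes out of the proof is very small. Whether $z(T_n)/n^{3/2}$ converges remains open, as does the order of the zombie number for products of three or more cycles.

\end{document}
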